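\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{identity}[theorem]{Identity}
\newtheorem{property}[theorem]{Property}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\def\Z{{\mathbb Z}}
\def\P{{\mathcal P}}

\begin{document}

\title[A short proof of the $k$-rectangle property]
{A Pl\"ucker relation for vertex operators and a short proof of the $k$-rectangle property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapointe and Morse proved that the Hall--Littlewood vertex operator indexed by a $k$-rectangle acts on a $k$-Schur function by inserting the rectangle into its index, up to a power of $t$. We give a short, self-contained proof. Their product formula for rectangular operators comes directly from the dual Cauchy identity. When the operators are indexed by sets, this formula becomes a Pl\"ucker relation, which replaces the case-by-case identities of the original argument. The only other ingredient is one straightening lemma.
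\end{abstract}

\maketitle

\section{Introduction}

The ring $\Lambda$ of symmetric functions over $\mathbb Q(t)$ has a basis of modified Hall--Littlewood polynomials $H_\lambda[X;t]$, and those with $\lambda_1\le k$ span a subspace $\Lambda^{(k)}_t$. The $k$-Schur functions $s^{(k)}_\lambda[X;t]$ form a basis of this subspace. They arose in work on Macdonald positivity \cite{LLM}, and were constructed in \cite{LM2} from vertex operators and an auxiliary basis, the $k$-split polynomials.

The main theorem of Lapointe and Morse \cite[Theorem 26]{LM} is the $k$-rectangle property of these functions. For $1\le\ell\le k$ and $R=(\ell^{k+1-\ell})$, it states that
\begin{equation}\label{intro1}
B_R\, s^{(k)}_\lambda[X;t]=t^{d}\, s^{(k)}_{R\cup\lambda}[X;t]\,,
\qquad d=\sum_i\max(\lambda_i-\ell,0)\,,
\end{equation}
where $B_R$ is a vertex operator of Shimozono and Zabrocki \cite{SZ}. It reduces the construction of all $k$-Schur functions to that of $k!$ of them. Its proof rests on the other principal result of that paper \cite[Theorem 1]{LM}, the product formula
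\begin{equation}\label{intro2}
B_{a^{r+m}}\,B_\nu=\sum_{\mu\subseteq(m^r)}(-t)^{|\mu|}\,B_{a^r+\mu}\,B_{(a-\mu'_m,\dots,a-\mu'_1,\nu)}\,,
\qquad \ell(\nu)\le r\,.
\end{equation}
(Numbers of results in \cite{LM} refer to the arXiv version.)

At $t=1$, and for a definition of $k$-Schur functions by tableaux, \eqref{intro1} was later proved from the Pieri rule in \cite[Theorem 40]{LM3}, and again by Konvalinka \cite[Theorem 6.1]{Ko}. Blasiak, Morse, Pun and Summers \cite{BMPS} identified the functions of \cite{LM2} with certain Catalan functions, which thereby inherit \eqref{intro1}. For generic $t$ we know of no proof of \eqref{intro1} other than the original one.

Here we prove both \eqref{intro1} and \eqref{intro2}. We assume only the basic properties of Jing's operators and two textbook facts about Schur polynomials and partitions; no result of \cite{LM} or \cite{LM2} is used. The plan is still that of Lapointe and Morse: deduce from \eqref{intro2} that $B_R$ respects the decomposition of $\Lambda_t^{(k)}$ given by the $k$-split polynomials, and then induct on $\lambda$. The gain comes from three changes.

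First, \eqref{intro2} follows from one application of the dual Cauchy identity. This removes the computation with Kostka matrices and their inverses in \cite[\S3.2 and Appendix]{LM}.

Second, we index operators by sets, writing $[S]=B_\nu$ when $S=\{\nu_i+r-i:1\le i\le r\}$. A rectangle becomes an interval $I$, and \eqref{intro2} gives
\begin{equation}\label{intro3}
[I]\,[S]=\sum_{A}\pm\, t^{c(A)}\,[A]\,[(I\setminus A)\cup S]\,,
\qquad S\cap I\subseteq A\subseteq I\,,\quad |A|=|S|\,.
\end{equation}
At $t=1$ this is a Pl\"ucker relation among Jacobi--Trudi minors; see \cite{Kl,GPS} for earlier uses of such relations for Schur functions. Everything we need about the terms can be read from the condition $S\cap I\subseteq A\subseteq I$. Thus \eqref{intro3} does the work of four identities and the reordering results behind them \cite[items 4--10]{LM}.

Third, we pad the last block of a $k$-split with zeros, so that all blocks are treated alike, and we use lexicographic order. A single straightening lemma then supplies the $k$-split basis theorem and everything we need about the filtration. Several of these facts are imported from \cite{LM2} in the original proof.

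\section{Definitions}

\subsection{Partitions}
For $v\in\Z^n$ let $|v|=v_1+\dots+v_n$ and $v^R=(v_n,\dots,v_1)$. We call $v$ \emph{$k$-bounded} if no entry exceeds $k$. Concatenation is written $(u,v)$, the vector $a^n$ has $n$ entries equal to $a$, and $\delta_n=(n-1,\dots,1,0)$. We write $u\succ v$ if $u$ is lexicographically greater than $v$, appending zeros when the lengths differ.

Partitions are padded with zeros as needed; in particular $\lambda_1=0$ for the empty partition. The conjugate of $\lambda$ is $\lambda'$, and $\lambda\cup\mu$ is obtained by sorting the parts of $\lambda$ and $\mu$ together. Let $\P^r_{\le m}$ be the set of partitions $\mu\subseteq(m^r)$. For such a partition we give $\mu$ exactly $r$ entries and $\mu'$ exactly $m$. By \cite[I.(1.7)]{Ma},
\begin{equation}\label{complement}
\{\mu_i+r-i\}_{1\le i\le r}\quad\text{and}\quad\{r-1+j-\mu'_j\}_{1\le j\le m}
\end{equation}
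are complementary subsets of $\{0,1,\dots,r+m-1\}$.

\subsection{Symmetric functions}
We follow the notation of \cite{Ma}. For a weakly decreasing $\gamma\in\Z^r$, the Schur (Laurent) polynomial in $Y=(y_1,\dots,y_r)$ is
\begin{equation}\label{bialt}
s_\gamma(Y)=\det\bigl(y_i^{\gamma_j+r-j}\bigr)\big/\det\bigl(y_i^{r-j}\bigr)\,.
\end{equation}
It is immediate that $y^{a^r}s_\gamma(Y)=s_{a^r+\gamma}(Y)$ and $s_\gamma(Y^{-1})=s_{-\gamma^R}(Y)$. With $Z=(z_1,\dots,z_m)$, the dual Cauchy identity \cite[I.(4.3$'$)]{Ma} gives
\begin{equation}\label{cauchy}
K(Y,Z):=\prod_{i,j}\bigl(1-t\,y_i/z_j\bigr)=\sum_{\mu\in\P^r_{\le m}}(-t)^{|\mu|}\,s_\mu(Y)\,s_{\mu'}(Z^{-1})\,.
\end{equation}

\section{Vertex operators and Schur functions}

Jing's operators \cite{Ji}, in the form due to Garsia \cite{Ga} (see also \cite{SZ}), are
\[
B_c=\sum_{i\ge0}h_{c+i}[X]\;h_i[X(t-1)]^\perp\,,\qquad c\in\Z\,.
\]
We use three standard facts about them. For all $b,c\in\Z$,
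\begin{equation}\label{jing}
B_bB_c+B_{c-1}B_{b+1}=t\,\bigl(B_{b+1}B_{c-1}+B_cB_b\bigr)\,.
\end{equation}
Next,
\begin{equation}\label{vacuum}
B_0\cdot1=1\,,\qquad B_c\cdot1=0\quad\text{for }c<0\,.
\end{equation}
Finally, put $H_v=B_{v_1}\cdots B_{v_n}\cdot1$ for $v\in\Z^n$. For partitions $\lambda$, the $H_\lambda$ are the modified Hall--Littlewood polynomials, so they are linearly independent.

Given ordered variables $Z=(z_1,\dots,z_n)$, let $\Phi$ be the linear map from Laurent polynomials to operators with $\Phi(z^v)=B_{v_1}\cdots B_{v_n}$. The operators of \cite{SZ} are
\begin{equation}\label{defB}
B_v=\Phi\bigl(z^v D(Z)\bigr)\,,\qquad D(Z)=\prod_{i<j}\bigl(1-t\,z_i/z_j\bigr)\,,\qquad v\in\Z^n\,.
\end{equation}
This is the raising operator definition used in \cite{LM}. At $t=1$, $B_v$ is multiplication by $s_v=\det(h_{v_i+j-i})$. We shall also use the notation
\[
[\alpha]=B_{\alpha-\delta_n}\,,\qquad \alpha\in\Z^n\,.
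\]
The following fact is from \cite{SZ}; we include a proof.

\begin{property}\label{alt}
Interchanging two entries of $\alpha$ changes the sign of $[\alpha]$. In particular, $[\alpha]=0$ if two entries are equal.
\end{property}

\begin{proof}
Relation \eqref{jing} says that $\Phi$ kills $(z_{i+1}-tz_i)\,g$ when $g$ is $z_i^bz_{i+1}^{c-1}+z_i^{c-1}z_{i+1}^b$ times a monomial in the other variables. By linearity it does so for every $g$ symmetric in $z_i,z_{i+1}$. If $\tilde\alpha$ is $\alpha$ with entries $i$ and $i+1$ interchanged, then
\[
[\alpha]+[\tilde\alpha]=\Phi\Bigl((z^\alpha+z^{\tilde\alpha})\,(z_1\cdots z_n)^{1-n}\prod_{p<q}(z_q-tz_p)\Bigr)\,,
\]
and the argument of $\Phi$ has this form.
\end{proof}

\subsection{Identities for a rectangular operator}
We state the product formula now, and prove it in \S\ref{secproof}.

\begin{theorem}\label{product}
Let $a\in\Z$, $m\ge0$, $r\ge n\ge0$ and $\nu\in\Z^n$. Then
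\begin{equation}\label{eqproduct}
B_{a^{r+m}}\,B_\nu=\sum_{\mu\in\P^r_{\le m}}(-t)^{|\mu|}\,B_{a^r+\mu}\,B_{(a^m-(\mu')^R,\,\nu)}\,.
\end{equation}
\end{theorem}

Setting $t=1$ gives the corresponding formula for $s_{a^{r+m}}s_\nu$.

The statement of \cite[Theorem 1]{LM} carries the convention that a term is discarded when $a^m-(\mu')^R$ has a negative entry. For $a\ge r$ there are no such terms. For $a<r$ they must be kept. Indeed, if $a=m=1$, $r=2$ and $\nu=(2,2)$, then the right-hand factors in \eqref{eqproduct} are $[3,3,2]=0$, $[2,3,2]=0$ and $B_{(-1,2,2)}=[1,3,2]=B_{111}$. The formula reads $B_{111}B_{22}=t^2B_{22}B_{111}$, and the convention would discard its only nonzero term.

From now on, a finite set $S\subset\Z$ is identified with the list of its elements in decreasing order. Thus $[S]=B_\nu$ for a weakly decreasing $\nu$ with $r=|S|$ entries, and
\begin{equation}\label{dict}
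\max S=\nu_1+r-1\,,\qquad \min S=\nu_r\,.
\end{equation}

\begin{identity}\label{plucker}
Let $I$ be a finite interval of integers with least element $a$, and let $S$ be a set of integers with $|S|\le|I|$. Then
\begin{equation}\label{eqplucker}
[I]\,[S]=\sum_{\substack{S\cap I\subseteq A\subseteq I\\ |A|=|S|}}\pm\, t^{c(A)}\,[A]\,[(I\setminus A)\cup S]
\end{equation}
for certain signs and integers $c(A)\ge0$. Moreover,
\begin{equation}\label{tcomm}
[I]\,B_j=t^{j-a}\,B_j\,[I]\qquad\text{for }j\in I\,.
\end{equation}
\end{identity}

\begin{proof}
Apply Theorem~\ref{product} with $n=r=|S|$, $m=|I|-r$ and $B_\nu=[S]$. As $\mu$ runs over $\P^r_{\le m}$, the set $A=\{a+\mu_i+r-i\}$ runs over the $r$-element subsets of $I$. By \eqref{complement}, the term of $\mu$ in \eqref{eqproduct} is
\[
(-t)^{|\mu|}\,[A]\,[I\setminus A,\;S]\,,
\]
where the last bracket holds the concatenation of two decreasing lists. By Property~\ref{alt}, that bracket vanishes unless $S\cap I\subseteq A$, and then it equals $\pm[(I\setminus A)\cup S]$.

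If $S=\{j\}\subseteq I$, only $A=\{j\}$ remains. Here $|\mu|=j-a$ and $[I\setminus\{j\},\,j]=(-1)^{j-a}[I]$, which gives \eqref{tcomm}.
\end{proof}

\subsection{Proof of Theorem~\ref{product}}\label{secproof}
Take ordered lists of variables $Y$, $Z$, $W$ of lengths $r$, $m$, $n$, in this order, and put
\[
P=y^{a^r}z^{a^m}w^\nu\;D(Y)\,D(Z)\,D(W)\;K(Y,Z)\,K(Z,W)\,.
\]
We evaluate $\Phi(P)$ in two ways. The two groupings are those of \cite{SZ}, and the first evaluation is the one made in \cite{LM}.

First use $D(Y)D(Z)K(Y,Z)=D(Y,Z)$ and expand $K(Z,W)$. A monomial $z^cw^{-e}$ of $K(Z,W)$ contributes a multiple of $B_{(a^r,\,a^m+c)}B_{\nu-e}$, where $0\le c_j\le n\le r$ for all $j$. Suppose $c\ne0$, and let $c_j$ be its first nonzero entry. Then $(a^r,a^m+c)+\delta_{r+m}$ has equal entries in positions $r+j-c_j\ (\ge1)$ and $r+j$, so the contribution is zero by Property~\ref{alt}. The only term with $c=0$ is the constant term $1$. Hence $\Phi(P)=B_{a^{r+m}}B_\nu$.

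Now use $D(Z)D(W)K(Z,W)=D(Z,W)$ instead. Let $\Psi$ be the linear map with $\Psi(y^uz^v)=B_u\,B_{(v,\nu)}$. By \eqref{cauchy},
\[
\Phi(P)=\Psi\bigl(y^{a^r}z^{a^m}K(Y,Z)\bigr)
=\sum_{\mu\in\P^r_{\le m}}(-t)^{|\mu|}\,\Psi\bigl(s_{a^r+\mu}(Y)\,s_{a^m-(\mu')^R}(Z)\bigr)\,.
\]
By Property~\ref{alt}, $\Psi(f)$ depends only on the antisymmetrization of $y^{\delta_r}z^{\delta_m}f$ under permutations of $Y$ and of $Z$. By \eqref{bialt}, this antisymmetrization is the same for $f=s_\gamma(Y)s_\eta(Z)$ as for $f=y^\gamma z^\eta$. Thus $\Psi(s_\gamma(Y)s_\eta(Z))=B_\gamma B_{(\eta,\nu)}$, and $\Phi(P)$ is the right side of \eqref{eqproduct}. \qed

\section{$k$-split polynomials}

Fix $k\ge1$. For $j\in\Z$, let $F_j$ be the span of the $H_\lambda$ indexed by partitions with $j\le\lambda_1\le k$. Thus $F_j=\Lambda^{(k)}_t$ for $j\le0$, and $F_{k+1}=0$.

\begin{definition}[\cite{LM2}]\label{defG}
The $k$-split polynomials are given by $G_\emptyset=1$ and, for a nonempty $k$-bounded partition $\lambda$, by
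\[
G_\lambda=B_{(\lambda_1,\dots,\lambda_r)}\,G_{(\lambda_{r+1},\lambda_{r+2},\dots)}\,,\qquad r=k+1-\lambda_1\,.
\]
\end{definition}

Our last block may end in zeros, which are left out in \cite{LM,LM2}. The polynomials are the same, because $B_{(\gamma,0)}\cdot1=B_\gamma\cdot1$: in \eqref{defB}, every term with a negative power of the last variable kills $1$ by \eqref{vacuum}. Set
\[
\Omega_j=\operatorname{span}\{G_\lambda:\lambda_1=j\}\,,\qquad V_j=\Omega_0+\dots+\Omega_j\qquad(0\le j\le k)\,.
\]

We need the leading term of a block. Let $\gamma\in\Z^r$ be weakly decreasing, with $\gamma_1+r-1\le k$. In a nonconstant monomial of $D(Z)$, the first nonzero exponent is positive and no exponent exceeds $r-1$. Therefore
\begin{equation}\label{lead}
B_\gamma=B_{\gamma_1}\cdots B_{\gamma_r}+\sum_{v\succ\gamma}c_v\,B_{v_1}\cdots B_{v_r}\,,
\end{equation}
where the $c_v$ are scalars and each $v$ is $k$-bounded with $|v|=|\gamma|$.

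The next lemma is the usual straightening of Hall--Littlewood functions (compare \cite[III.2, Ex.~2]{Ma}).

\begin{lemma}\label{straight}
If $v\in\Z^n$ is $k$-bounded, then $H_v$ is a linear combination of the $H_\mu$ indexed by $k$-bounded partitions with $|\mu|=|v|$ and $\mu\succeq v$.
\end{lemma}

\begin{proof}
For $b<c$, relation \eqref{jing} gives
\begin{equation}\label{ascent}
B_bB_c\in\operatorname{span}\{B_{b'}B_{b+c-b'}: b<b'\le c\}\,.
\end{equation}
This is clear if $c\ge b+2$, and for $c=b+1$ the relation reads $B_bB_{b+1}=tB_{b+1}B_b$. So if $v_i<v_{i+1}$ for some $i$, then $H_v$ is a combination of $H_u$ with $u\in\Z^n$ $k$-bounded, $|u|=|v|$ and $u\succ v$. There are finitely many such $u$, so by induction we may assume that $v$ is weakly decreasing. Then either $v$ is a partition, or $v_n<0$ and $H_v=0$.
\end{proof}

The following facts, known from \cite{LM2,LM}, all follow at once.

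\begin{property}\label{filt}
\textup{(a)} $B_c\,\Lambda^{(k)}_t\subseteq F_c$ for every integer $c\le k$.

\textup{(b)} $B_\ell\,F_{\ell+1}\subseteq F_{\ell+1}$ for $1\le\ell\le k$.

\textup{(c)} The $G_\lambda$ form a basis of $\Lambda^{(k)}_t$, and $F_j=\Omega_j\oplus\dots\oplus\Omega_k$ for $0\le j\le k$.
\end{property}

\begin{proof}
For (a), apply Lemma~\ref{straight} to $v=(c,\lambda)$. For (b), if $\ell<\lambda_1\le k$, apply \eqref{ascent} to the first two factors of $B_\ell H_\lambda=B_\ell B_{\lambda_1}\cdots$ and then use (a). For (c), expand every block of $G_\lambda$ by \eqref{lead} and apply Lemma~\ref{straight}. This writes $G_\lambda$ as $H_\lambda$ plus a combination of $H_\mu$, for $k$-bounded partitions $\mu\succ\lambda$ of the same size. The transition matrix is thus unitriangular, and $\mu\succ\lambda$ implies $\mu_1\ge\lambda_1$.
\end{proof}

By \eqref{dict}, the blocks in Definition~\ref{defG} are exactly the operators $[A]$ with $k\in A\subsetneq\{0,\dots,k\}$. If $[A]=B_\gamma$ is such a block, then $\gamma_1=k+1-|A|$, and $B_\gamma G_\mu=G_{(\gamma,\mu)}$ whenever $\mu_1\le\min A$. Hence
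\begin{equation}\label{absorb}
[A]\,V_{\min A}\subseteq\Omega_{k+1-|A|}\qquad\text{for }k\in A\subsetneq\{0,\dots,k\}\,.
\end{equation}

For the rest of the paper, fix $1\le\ell\le k$ and put
\[
R=(\ell^{k+1-\ell})\,,\qquad I=\{\ell,\ell+1,\dots,k\}\,,\qquad\text{so that } B_R=[I]\,.
\]
We can now prove the key step, which is \cite[Theorem 20]{LM}.

\begin{theorem}\label{invariance}
For $0\le j\le k$, we have $B_R\,\Omega_j\subseteq\Omega_{\max(j,\ell)}$.
\end{theorem}

\begin{proof}
We show that $[I]\,G_\lambda\in\Omega_{\max(j,\ell)}$, where $j=\lambda_1$, by induction on $|\lambda|$. If $j\le\ell$, this is \eqref{absorb} with $A=I$.

Let $j>\ell$, and split off the first block: $G_\lambda=[S]\,G_\mu$, where $\max S=k$, $|S|=k+1-j<|I|$ and $\mu_1\le\min S$. By Identity~\ref{plucker}, $[I]\,G_\lambda$ is a combination of terms
\[
[A]\,[C]\,G_\mu\,,\qquad S\cap I\subseteq A\subseteq I\,,\quad |A|=|S|\,,\quad C=(I\setminus A)\cup S\,.
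\]
Since $k\in S\cap I\subseteq A$, it suffices by \eqref{absorb} to check that $[C]\,G_\mu\in V_{\min A}$.

If $S\subseteq I$, then $A=S$ and $C=I$. By induction $[C]\,G_\mu\in\Omega_{\max(\mu_1,\ell)}$, and both $\mu_1$ and $\ell$ are at most $\min S=\min A$.

If $S\not\subseteq I$, then $\min C=\min S\ge\mu_1$. Also $k\in C$ and $|C|=|I|$. So \eqref{absorb} gives $[C]\,G_\mu\in\Omega_\ell$, and $\ell\le\min A$.
\end{proof}

For example, take $k=3$, $\ell=1$ and $\lambda=(2)$, so that $S=\{3,0\}$. The set $A$ is $\{3,1\}$ or $\{3,2\}$, and
\[
B_{111}\,G_2=\bigl(t\,[3,1]\,[3,2,0]-t^2\,[3,2]\,[3,1,0]\bigr)\cdot1=t\,G_{2111}-t^2\,G_{221}\in\Omega_2\,.
\]

\section{$k$-Schur functions}

Let $T_j$ be the projection of $\Lambda^{(k)}_t=\Omega_0\oplus\dots\oplus\Omega_k$ onto $\Omega_j$.

\begin{definition}[\cite{LM2}]
The $k$-Schur functions are given by $s^{(k)}_\emptyset=1$ and, for a nonempty $k$-bounded partition $\lambda$, by
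\[
s^{(k)}_\lambda=T_{\lambda_1}B_{\lambda_1}\,s^{(k)}_{\hat\lambda}\,,\qquad\hat\lambda=(\lambda_2,\lambda_3,\dots)\,.
\]
\end{definition}

This makes sense by Property~\ref{filt}, and $s^{(k)}_\lambda\in\Omega_{\lambda_1}$. We come to the main theorem.

\begin{theorem}\label{main}
For every $k$-bounded partition $\lambda$,
\[
B_R\,s^{(k)}_\lambda=t^{d(\lambda)}\,s^{(k)}_{R\cup\lambda}\,,\qquad d(\lambda)=\sum_i\max(\lambda_i-\ell,0)\,.
\]
\end{theorem}

\begin{proof}
We use induction on the number of parts of $\lambda$ larger than $\ell$.

Suppose there are none, and let $p=k+1-\ell$. Then $s^{(k)}_{R\cup\lambda}=(T_\ell B_\ell)^p\,s^{(k)}_\lambda$ lies in $\Omega_\ell$, and so does $B_R\,s^{(k)}_\lambda$ by Theorem~\ref{invariance}. As $\Omega_\ell\cap F_{\ell+1}=0$, it is enough to prove that
\begin{equation}\label{cong}
B_R\,f\;\equiv\;(B_\ell)^p f\;\equiv\;(T_\ell B_\ell)^p f\pmod{F_{\ell+1}}\qquad\text{for all }f\in\Lambda^{(k)}_t\,.
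\end{equation}
By \eqref{lead}, $B_R-(B_\ell)^p$ is a combination of products $(B_\ell)^iB_c\cdots$ with $c>\ell$ and all indices at most $k$. These send $f$ into $F_{\ell+1}$ by Property~\ref{filt}(a),(b), which gives the first congruence. For any $g\in\Lambda^{(k)}_t$ we have $B_\ell\,g\in F_\ell=\Omega_\ell\oplus F_{\ell+1}$, so $T_\ell B_\ell\,g\equiv B_\ell\,g$. Since $B_\ell$ preserves $F_{\ell+1}$, iterating gives the second.

Now suppose $j=\lambda_1>\ell$. By Theorem~\ref{invariance}, $B_R$ maps $\Omega_j$ into itself and every other $\Omega_i$ into the kernel of $T_j$. So $B_R$ commutes with $T_j$. Using \eqref{tcomm} and then the induction hypothesis,
\[
B_R\,s^{(k)}_\lambda=T_jB_RB_j\,s^{(k)}_{\hat\lambda}
=t^{j-\ell}\,T_jB_jB_R\,s^{(k)}_{\hat\lambda}
=t^{d(\lambda)}\,T_jB_j\,s^{(k)}_{R\cup\hat\lambda}
=t^{d(\lambda)}\,s^{(k)}_{R\cup\lambda}\,.\qedhere
\]
\end{proof}

We have never divided by an expression in $t$, so the arguments are also valid at $t=1$, where $H_\lambda=h_\lambda$ and $B_R$ is multiplication by $s_R$.

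\begin{corollary}
At $t=1$, we have $s_R\,s^{(k)}_\lambda=s^{(k)}_{R\cup\lambda}$ for every $k$-bounded partition $\lambda$.
\end{corollary}

Finally, call a $k$-bounded partition \emph{irreducible} if it has at most $k-i$ parts equal to $i$ for each $i=1,\dots,k$. There are $k!$ such partitions. Dividing the multiplicity of each part $i$ by $k+1-i$ writes any $k$-bounded $\lambda$ as $R_1\cup\dots\cup R_n\cup\mu$, with $\mu$ irreducible and each $R_i$ a $k$-rectangle. Theorem~\ref{main} then yields the reduction found in \cite{LM}:
\[
B_{R_1}\cdots B_{R_n}\,s^{(k)}_\mu=t^{c}\,s^{(k)}_\lambda\qquad\text{for some integer }c\ge0\,.
\]

\begin{thebibliography}{99}

\bibitem{BMPS} J. Blasiak, J. Morse, A. Pun and D. Summers, \emph{$k$-Schur expansions of Catalan functions}, Adv. Math. \textbf{371} (2020), 107209; arXiv:1811.02490.

\bibitem{Ga} A. M. Garsia, \emph{Orthogonality of Milne's polynomials and raising operators}, Discrete Math. \textbf{99} (1992), 247--264.

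\bibitem{GPS} D. Gurevich, P. Pyatov and P. Saponov, \emph{Bilinear identities on Schur symmetric functions}, arXiv:0907.4292.

\bibitem{Ji} N. Jing, \emph{Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. \textbf{87} (1991), 226--248.

\bibitem{Kl} M. Kleber, \emph{Pl\"ucker relations on Schur functions}, J. Algebraic Combin. \textbf{13} (2001), 199--211; arXiv:math/9907177.

\bibitem{Ko} M. Konvalinka, \emph{The role of residue and quotient tables in the theory of $k$-Schur functions}, arXiv:1407.3616.

\bibitem{LLM} L. Lapointe, A. Lascoux and J. Morse, \emph{Tableau atoms and a new Macdonald positivity conjecture}, Duke Math. J. \textbf{116} (2003), 103--146.

\bibitem{LM} L. Lapointe and J. Morse, \emph{Schur function identities, their $t$-analogs, and $k$-Schur irreducibility}, Adv. Math. \textbf{180} (2003), 222--247; arXiv:math/0111193.

\bibitem{LM2} L. Lapointe and J. Morse, \emph{Schur function analogs for a filtration of the symmetric function space}, J. Combin. Theory Ser. A \textbf{101} (2003), 191--224; arXiv:math/0111192.

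\bibitem{LM3} L. Lapointe and J. Morse, \emph{A $k$-tableau characterization of $k$-Schur functions}, Adv. Math. \textbf{213} (2007), 183--204.

\bibitem{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd edition, Clarendon Press, Oxford, 1995.

\bibitem{SZ} M. Shimozono and M. Zabrocki, \emph{Hall--Littlewood vertex operators and generalized Kostka polynomials}, Adv. Math. \textbf{158} (2001), 66--85; arXiv:math/0001168.

\end{thebibliography}

\end{document}
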